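\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Sp{\mathbb{S}}
\def\Ha{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Av}[1]{\Big\langle #1\Big\rangle}

\title[Maximal sections and volume]{Maximal sections and the volume of convex bodies:\\ the critical dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the volume of a convex body in $\R^4$ is not determined by the volumes of its maximal hyperplane sections, although it is so determined within the class of bodies of revolution. The examples are smooth perturbations of the ball, and their volumes differ only at fourth order. We also find all dimensions $n\ge3$ in which Busemann's intersection inequality remains true near the ball when central sections are replaced by maximal ones: ellipsoids locally maximize the volume of the cross-section body, among convex bodies of given volume, if and only if $n\geq5$.
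\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\R^n$, $n\ge3$, be a convex body. For $\theta\in\Sp^{n-1}$ and $s\in\R$ we set
\[
A_K(\theta,s):=\Ha^{n-1}\big(K\cap\{x\cdot\theta=s\}\big),\qquad m_K(\theta):=\max_{s\in\R}A_K(\theta,s)\,.
\]
The function $m_K$ is called the \emph{inner section function} of $K$, and the star body $CK$ with radial function $m_K$ is the \emph{cross-section body}. Background on both can be found in \cite[Chapter 8]{Gardner} and \cite{MM}.

If $K$ is symmetric about the origin, then its maximal sections are the central ones, and this property characterizes symmetry \cite{MMO}. For such bodies the link between $m_K$ and the volume $|K|$ is classical. Funk's theorem recovers $K$ from $m_K$, and Busemann's intersection inequality \cite{Busemann} reads
\begin{equation}\label{eq:busemann}
\int_{\Sp^{n-1}}\Big(\frac{m_K}{\kappa_{n-1}}\Big)^n d\sigma\leq\Big(\frac{|K|}{\kappa_n}\Big)^{n-1}.
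\end{equation}
Here $\sigma$ is the uniform probability measure and $\kappa_n$ is the volume of the unit ball $B$. The left-hand side is a constant multiple of $|CK|$, and the ratio of the two sides is affine invariant.

Without symmetry, the position of the maximal sections becomes an additional unknown. Klee \cite{Klee} asked whether $m_K$ still determines $K$, and whether balls are the only bodies for which $m_K$ is constant. Gardner, Ryabogin, Yaskin and Zvavitch \cite{GRYZ} answered the first question in the negative. Nazarov, Ryabogin and Zvavitch \cite{NRZ} did the same for the second, see also \cite{NRZ2}. It is then natural to ask whether $m_K$ determines at least the volume.

For this question dimension four is exceptional. The examples in \cite{GRYZ,NRZ,NRZ2} are bodies of revolution, and in $\R^4$ two convex bodies of revolution with the same inner section function always have the same volume (Remark~\ref{rm:revolution}). Moreover, in this dimension the second variation of \eqref{eq:busemann} at the ball vanishes in every odd direction. Both facts point towards a formula for $|K|$ in terms of $m_K$. To our knowledge it was not known whether such a formula exists. Our main result shows that it does not.

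\begin{theorem}\label{thm1}
There exist convex bodies $K,L\subset\R^4$, with $L$ symmetric about the origin, such that
\[
m_K=m_L\quad\text{on }\Sp^3\qquad\text{and}\qquad|K|<|L|\,.
\]
There also exist such pairs with $|K|>|L|$. In both cases $K$ and $L$ can be chosen of class $C^\infty$ and arbitrarily close to $B$ in the $C^\infty$ topology.
\end{theorem}

The same construction settles the borderline case of a second problem, the validity of \eqref{eq:busemann} for nonsymmetric bodies near the ball. Together with an estimate in higher dimensions, it gives a complete answer.

\begin{theorem}\label{thm2}
Let $n\geq3$. Inequality \eqref{eq:busemann} holds for all convex bodies in some Hausdorff neighborhood of $B$ if and only if $n\geq5$. If $n\geq5$, the neighborhood can be chosen so that equality holds only for ellipsoids.
\end{theorem}

No smoothness is required in the positive part of Theorem~\ref{thm2}. In dimensions three and four we disprove even the weaker inequality in which the $L^n$ norm of $m_K$ is replaced by its mean, so the threshold is the same for every $L^p$ norm with $1\le p\le n$. The theorem is local, and we make no claim about global maximizers.

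\subsection{Overview of the proof}

We prescribe the hyperplanes first and choose the body afterwards. Given an odd function $t$ on the sphere, the mean volume of the sections of $K$ by the hyperplanes $\{x\cdot\theta=\eps t(\theta)\}$ is the integral over $K$ of a density that does not depend on $K$. We let $K_\eps$ be the body bounded by a level set of this density close to the unit sphere.

In $\R^4$ two things happen. The prescribed hyperplanes are almost maximal for $K_\eps$, and a scaling identity shows that the mean of $m_{K_\eps}$ is $\kappa_3+O(\eps^6)$. As a consequence, the symmetric body with the same inner section function has volume $\kappa_4+O(\eps^6)$. The volume of $K_\eps$, on the other hand, contains a term of order $\eps^4$. We compute it when $t$ is a cubic harmonic and find that it takes both signs. For instance,
\[
|K_\eps|=\kappa_4\Big(1-\frac{\eps^4}{6300}+O(\eps^6)\Big)\qquad\text{for }t(\theta)=\theta_1\theta_2\theta_3\,.
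\]

For $n\geq5$ we use the same density, with $t$ now the position of the maximal sections of an arbitrary body near $B$. Since we have no bound on the derivatives of $t$, we estimate the density in $L^2$ through the intersections of pairs of hyperplanes. This is in the spirit of C\'ordoba's treatment of the Kakeya maximal function \cite{Cordoba}; bounds for maximal hyperplane integrals, without sharp constants, go back to \cite{Falconer,OS}. The kernel that we meet has a singularity of order three on $\Sp^{n-1}$, so it is integrable exactly when $n\geq5$.

\section{Preliminary results}

We write $\av{g}=\int g\,d\sigma$ and $\|g\|^2=\av{g^2}$, and we denote by $\Pi_l$ the orthogonal projection onto the spherical harmonics of degree $l$. The ball of radius $\varrho$ centered at the origin is $B_\varrho$. We will use Brunn's theorem: for a convex body $K$, the function $A_K(\theta,\cdot)^{1/(n-1)}$ is concave on its support. For the facts on spherical harmonics recalled below we refer to \cite{Groemer}.

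\subsection{Averages over parallels}

For $|s|<1$ and a bounded Borel function $g$ on $\Sp^{n-1}$, let $R_sg(\omega)$ be $(1-s^2)^{\frac{n-3}2}$ times the average of $g$ over the parallel $\{\theta\in\Sp^{n-1}:\theta\cdot\omega=s\}$. With $c_n=\frac{(n-1)\kappa_{n-1}}{n\kappa_n}$ we have
\begin{equation}\label{eq:slicing}
\int\varphi(\omega\cdot\theta)\,g(\theta)\,d\sigma(\theta)=c_n\int_{-1}^1\varphi(s)\,R_sg(\omega)\,ds
\end{equation}
for every bounded Borel function $\varphi$. Note that $R_0$ is the Funk transform. For smooth $g$ we write $R_0^{(j)}g=\pa_s^jR_sg|_{s=0}$.

By the Funk--Hecke formula, $R_s$ acts on the harmonics of degree $l$ as multiplication by $\mu_l(s)=(1-s^2)^{\frac{n-3}{2}}P_l(s)$, where $P_l$ is the Legendre polynomial of dimension $n$ normalized by $P_l(1)=1$. The function $\mu_l$ has the parity of $l$, $\mu_0(0)=\mu_1'(0)=1$, and for $j\ge1$
\begin{equation}\label{eq:multipliers}
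\begin{split}
\mu_{2j}(0)&=(-1)^j\frac{1\cdot3\cdots(2j-1)}{(n-1)(n+1)\cdots(n+2j-3)}\,,\\
\mu_{2j+1}'(0)&=(-1)^j\frac{3\cdot5\cdots(2j+1)}{(n-1)(n+1)\cdots(n+2j-3)}\,.
\end{split}
\end{equation}
When $n=4$ we have $\mu_l(\cos\alpha)=\frac{\sin((l+1)\alpha)}{l+1}$. Hence in this dimension
\begin{equation}\label{eq:mult4}
\mu_{2j}(0)=\frac{(-1)^j}{2j+1}\,,\qquad\mu_{2j}''(0)=-(-1)^j(2j+1)\,,\qquad\mu_{2j+1}'(0)=(-1)^j\,.
\end{equation}
Moreover $\mu_0(s)=\sqrt{1-s^2}$ and $\mu_3(s)=(2s^3-s)\sqrt{1-s^2}$, so that
\begin{equation}\label{eq:mult4bis}
\mu_0^{(4)}(0)=-3\,,\qquad\mu_3'''(0)=15\,.
\end{equation}

\subsection{The density of a family of hyperplanes}

Let $t$ be a bounded Borel function on $\Sp^{n-1}$ and let $|\eps|\sup|t|<1$. Consider the measure on the sphere given by $g\mapsto\int R_{\eps t(\theta)}g(\theta)\,d\sigma(\theta)$. When it is absolutely continuous we call $f(\cdot,\eps)$ its density, so that
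\begin{equation}\label{def:f}
\av{f(\cdot,\eps)\,g}=\int R_{\eps t(\theta)}g(\theta)\,d\sigma(\theta)
\end{equation}
for every bounded Borel function $g$. It suffices to check \eqref{def:f} for continuous $g$.

\begin{lemma}\label{lem:smooth}
Let $t\in C^\infty(\Sp^{n-1})$. Then, for $|\eps|$ small, $f(\omega,\eps)$ exists and is smooth in $(\omega,\eps)$. It satisfies $f(-\omega,\eps)=f(\omega,-\eps)$, and its Taylor coefficients at $\eps=0$ are
\begin{equation}\label{eq:taylor}
f_0=1\,,\qquad f_j=\frac1{j!}R_0^{(j)}(t^j)\,.
\end{equation}
\end{lemma}

\begin{proof}
For $|\eps|$ small, the function $\theta\mapsto\omega\cdot\theta-\eps t(\theta)$ has no critical values in $[-\frac12,\frac12]$. By the coarea formula its distribution under $\sigma$ has a density $c_nF(\omega,\eps,\tau)$ for $|\tau|<\frac12$, smooth in all the variables. Set $f(\omega,\eps)=F(\omega,\eps,0)$. If $\varphi\in C_c^\infty(-\frac12,\frac12)$ and $g$ is continuous, Fubini's theorem and \eqref{eq:slicing} give
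\[
\int\varphi(\tau)\av{F(\cdot,\eps,\tau)\,g}\,d\tau=\iint\varphi(\tau)\,R_{\tau+\eps t(\theta)}g(\theta)\,d\tau\,d\sigma(\theta)\,.
\]
Letting $\varphi$ tend to the Dirac mass at $0$, we obtain \eqref{def:f}. The symmetry follows from $F(-\omega,\eps,\tau)=F(\omega,-\eps,-\tau)$. Finally, by \eqref{eq:slicing} and integration by parts,
\[
\pa_\eps^j\Big|_{\eps=0}\int\varphi(\omega\cdot\theta-\eps t)\,d\sigma=\int(-t)^j\varphi^{(j)}(\omega\cdot\theta)\,d\sigma=c_n\int\varphi(s)\,\pa_s^jR_s(t^j)(\omega)\,ds\,,
\]
which proves \eqref{eq:taylor}.
\end{proof}

The next lemma relates $f$ to sections.

\begin{lemma}\label{lem:mean}
Let $K$ be a convex body with radial function $r$ such that $B_{1/2}\subset K\subset B_2$, and let $|\eps t|\leq\frac14$. Assume that $f(\omega,\eps/\varrho)$ exists for $\varrho\in[\frac12,2]$ and is measurable in $(\omega,\varrho)$. Then
\begin{equation}\label{eq:mean}
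\frac1{\kappa_{n-1}}\int A_K(\theta,\eps t(\theta))\,d\sigma=\av{(1-\eps^2t^2)^{\frac{n-1}2}}+(n-1)\Av{\int_1^{r}f\Big(\cdot,\frac\eps\varrho\Big)\varrho^{n-2}\,d\varrho}\,.
\end{equation}
\end{lemma}

\begin{proof}
Set $g_\varrho(\omega)=\chi_K(\varrho\omega)-\chi_B(\varrho\omega)$. For $|s|\le\frac14$, polar coordinates in the hyperplane $\{x\cdot\theta=s\}$, with radius $\sqrt{\varrho^2-s^2}$, give
\[
A_K(\theta,s)-A_B(\theta,s)=(n-1)\kappa_{n-1}\int_{1/2}^2R_{s/\varrho}\,g_\varrho(\theta)\,\varrho^{n-2}\,d\varrho\,.
\]
Now take $s=\eps t(\theta)$, integrate in $\theta$ and apply \eqref{def:f}.
\end{proof}

\section{The main expansion in dimension four}\label{sec:main}

Throughout this section $n=4$ and $t\in C^\infty(\Sp^3)$ is odd. By the implicit function theorem, the equation
\begin{equation}\label{def:r}
r=f\Big(\omega,\frac\eps r\Big)
\end{equation}
has for $|\eps|$ small a unique solution $r=r(\omega,\eps)$ close to $1$. It is smooth, and $r(\cdot,0)=1$. Hence $r(\cdot,\eps)$ is the radial function of a smooth convex body $K_\eps$. The symmetry of $f$ gives $K_{-\eps}=-K_\eps$, so the smooth functions
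\[
V(\eps):=\frac{|K_\eps|}{\kappa_4}=\av{r^4}\,,\qquad S(\eps):=\frac1{\kappa_3}\int A_{K_\eps}(\theta,\eps t(\theta))\,d\sigma
\]
are even. We denote their Taylor coefficients at $0$ by $V_j$ and $S_j$. The aim of the section is the following result.

\begin{theorem}\label{thm:expansion}
The function $m_{K_\eps}$ is smooth for $|\eps|$ small, and
\begin{equation}\label{eq:mexp}
m_{K_\eps}=\kappa_3+O(\eps^4)\ \text{ in }C^k(\Sp^3)\text{ for every }k\,,\qquad\av{m_{K_\eps}}=\kappa_3+O(\eps^6)\,.
\end{equation}
Moreover $V(\eps)=1+V_4\eps^4+O(\eps^6)$. If $t$ is a spherical harmonic of degree three, then
\begin{equation}\label{eq:V4}
V_4=32\av{t^2}^2+32\|\Pi_2(t^2)\|^2-16\av{t^4}\,.
\end{equation}
\end{theorem}

We begin with the volume.

\begin{lemma}\label{lem:volume}
We have $V_2=0$ and
\begin{equation}\label{eq:V4general}
V_4=\av{4f_4-4f_1f_3-2f_2^2+4f_1^2f_2-f_1^4}\,.
\end{equation}
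\end{lemma}

\begin{proof}
Fix $\omega$ and work with formal power series, writing $[z^j]$ for the coefficient of $z^j$. With $z=\eps/r$, equation \eqref{def:r} becomes $r=f(z)$ and $\eps=zf(z)$. Changing variable in the formal residue, as in Lagrange's inversion formula, we get
\[
[\eps^j]\,r^4=\operatorname{Res}_{z=0}\frac{f^4\,(f+zf')}{(zf)^{j+1}}=[z^j]\,f^{3-j}(f+zf')\,.
\]
For $j=2$ this equals $4f_2+2f_1^2$. By \eqref{eq:taylor} and \eqref{eq:mult4} we have $\av{f_2}=-\frac12\av{t^2}$ and, since $t$ is odd, $\av{f_1^2}=\av{t^2}$. Thus $V_2=0$. For $j=4$ we obtain $[z^4]\,zf'/f=4[z^4]\log f$, which is the integrand in \eqref{eq:V4general}.
\end{proof}

The mean section can be expanded without any further computation, because $\pa K_\eps$ is a level set of $|x|^{-1}f(x/|x|,\eps/|x|)$.

\begin{lemma}\label{lem:scaling}
We have $S(\eps)=1+O(\eps^6)$.
\end{lemma}

\begin{proof}
For $\lambda$ close to $1$, the body $\lambda K_{\eps/\lambda}$ has radial function $r_\lambda=\lambda r(\cdot,\eps/\lambda)$. For this body the left-hand side of \eqref{eq:mean} is $\lambda^3S(\eps/\lambda)$, and $\av{r_\lambda^4}=\lambda^4V(\eps/\lambda)$. We differentiate \eqref{eq:mean} at $\lambda=1$. Writing $\dot r=\pa_\lambda r_\lambda|_{\lambda=1}$ and using \eqref{def:r}, we find
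\[
3S-\eps S'=3\av{f(\cdot,\eps/r)\,r^2\,\dot r}=3\av{r^3\dot r}=\tfrac34\,(4V-\eps V')\,.
\]
Hence $(3-j)S_j=\frac34(4-j)V_j$ for every $j$. It follows that $S_2=\frac32V_2=0$, and that $S_4=0$ whatever the value of $V_4$. Since $S$ is even and $S(0)=1$, the lemma is proved.
\end{proof}

Next we check that the prescribed hyperplanes are close to the maximal ones.

\begin{lemma}\label{lem:maximal}
The function $m_{K_\eps}(\theta)$ is smooth in $(\theta,\eps)$ for $|\eps|$ small, and \eqref{eq:mexp} holds.
\end{lemma}

\begin{proof}
Set $a(\theta,s,\eps)=A_{K_\eps}(\theta,s)/\kappa_3$. Near $s=\eps=0$ the hyperplanes meet $\pa K_\eps$ transversally, so $a$ is smooth. We have
\[
a(\theta,s,0)=(1-s^2)^{3/2},\qquad a(\theta,0,\eps)=R_0(r^3)(\theta)\,.
\]
From \eqref{def:r} we get $r=1+\eps f_1+\eps^2(f_2-f_1^2)+O(\eps^3)$, and therefore
\[
r^3=1+3\eps f_1+3\eps^2f_2+O(\eps^3)\,.
\]
At $\eps=0$ the section at height $s$ is a ball of radius $\sqrt{1-s^2}$, whose boundary moves within the hyperplane with normal velocity $f_1/\sqrt{1-s^2}$. Thus $\pa_\eps a(\theta,s,0)=3R_sf_1(\theta)$.

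Since $t$ is odd and $t^2$ is even, \eqref{eq:taylor} and \eqref{eq:mult4} yield
\[
R_0f_1=0\,,\qquad R_0^{(1)}f_1=t\,,\qquad R_0f_2=-\tfrac12t^2\,.
\]
Also $a(\theta,-s,-\eps)=a(\theta,s,\eps)$, because $K_{-\eps}=-K_\eps$. Altogether,
\begin{equation}\label{eq:square}
a(\theta,s,\eps)=1-\tfrac32\big(s-\eps t(\theta)\big)^2+O(s^4+\eps^4)\,.
\end{equation}

By the implicit function theorem, $a(\theta,\cdot,\eps)$ has a critical point $s_*(\theta,\eps)$ near $0$, which is smooth in $(\theta,\eps)$ and odd in $\eps$. By \eqref{eq:square}, $s_*=\eps t+O(\eps^3)$. By Brunn's theorem $s_*$ is a global maximum point. Hence $m_{K_\eps}(\theta)=\kappa_3a(\theta,s_*,\eps)$ is smooth in $(\theta,\eps)$, and it equals $\kappa_3+O(\eps^4)$ by \eqref{eq:square}. Smoothness implies that the same estimate holds in every $C^k$. Finally, as $s_*$ is critical,
\[
a(\theta,s_*,\eps)-a(\theta,\eps t,\eps)=O(|s_*-\eps t|^2)=O(\eps^6)\,,
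\]
and the second part of \eqref{eq:mexp} follows from Lemma~\ref{lem:scaling}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:expansion}]
Only \eqref{eq:V4} is left. Let $t$ be a harmonic of degree three, and set $T=\av{t^4}$ and $N_l=\|\Pi_l(t^2)\|^2$. On $\Sp^3$ the harmonics of degree $l$ have eigenvalue $l(l+2)$. In particular $-\Delta t=15t$, so
\[
\av{|\nabla(t^2)|^2}=\tfrac43\av{\nabla(t^3)\cdot\nabla t}=20\,T\,.
\]
Parseval's identity then gives
\begin{equation}\label{eq:parseval}
N_0+N_2+N_4+N_6=T\,,\qquad8N_2+24N_4+48N_6=20\,T\,.
\end{equation}
By \eqref{eq:taylor}, \eqref{eq:mult4} and \eqref{eq:mult4bis} we have $f_1=-t$ and
\[
\av{f_4}=-\tfrac18T\,,\qquad\av{f_1f_3}=-\tfrac52T\,,\qquad f_2=-\tfrac12(\Pi_0-3\Pi_2+5\Pi_4-7\Pi_6)(t^2)\,.
\]
Adding the two identities in \eqref{eq:parseval}, we get
\[
4\av{f_2^2}=N_0+9N_2+25N_4+49N_6=21\,T\,.
\]
Taking instead $17$ times the first identity minus one half of the second, we get
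\[
-2\av{f_1^2f_2}=N_0-3N_2+5N_4-7N_6=7\,T-16(N_0+N_2)\,.
\]
We insert these values in \eqref{eq:V4general} and conclude that
\[
V_4=\Big(-\frac12+10-\frac{21}2-14-1\Big)T+32(N_0+N_2)=32(N_0+N_2)-16\,T\,.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:examples}
We have $V_4=-\frac1{6300}$ for $t=\theta_1\theta_2\theta_3$, and $V_4=\frac{32}{175}$ for $t=\theta_1^3-3\theta_1\theta_2^2$.
\end{proposition}

\begin{proof}
Both functions are harmonics of degree three. For the first one we use the formula
\[
\av{\theta^{2\alpha}}=\frac{\prod_i(2\alpha_i-1)!!}{4\cdot6\cdots(2|\alpha|+2)}
\]
for the moments of $\sigma$ on $\Sp^3$. It gives $\av{t^2}=\frac1{192}$, $\av{t^2\theta_4^2}=\frac1{1920}$ and $\av{t^4}=\frac3{35840}$. The function $\Pi_2(t^2)$ is invariant under sign changes of the coordinates and under permutations of the first three. It is therefore a multiple of $Y=4\theta_4^2-1$. Since $\|Y\|=1$ and $\av{t^2Y}=-\frac1{320}$, formula \eqref{eq:V4} yields
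\[
V_4=\frac1{1152}+\frac1{3200}-\frac3{2240}=-\frac1{6300}\,.
\]

For the second one, write $\theta_1+i\theta_2=\sqrt q\,e^{i\phi}$. The variables $q\in[0,1]$ and $\phi\in[0,2\pi)$ are independent and uniformly distributed, and $t^2=\frac12q^3+\frac12q^3\cos6\phi$. Hence $\av{t^2}=\frac18$ and $\av{t^4}=\frac3{56}$. The function $q^3\cos6\phi$ is a harmonic of degree six, while $q^3$ is invariant under rotations of the planes $(\theta_1,\theta_2)$ and $(\theta_3,\theta_4)$. So $\Pi_2(t^2)$ is a multiple of $Y=\sqrt3(2q-1)$. Here $\|Y\|=1$ and $\av{t^2Y}=\frac{3\sqrt3}{40}$, whence
\[
V_4=\frac12+\frac{27}{50}-\frac67=\frac{32}{175}\,.\qedhere
\]
\end{proof}

\begin{remark}\label{rm:revolution}
\upshape Bodies of revolution cannot be used in Theorem~\ref{thm1}. The reason is the special form of their sections in $\R^4$, which is also exploited in \cite{NRZ}. Let $K=\{x_2^2+x_3^2+x_4^2\leq g(x_1)\}$ be a convex body and let $b>0$. The section by $\{x_2=b(x_1-h)\}$ has volume $\pi\sqrt{1+b^2}$ times
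\[
\int\big(g(y)-b^2(y-h)^2\big)_+dy=\int_0^\infty\big|\{g>\tau\}\cap\{b^2(y-h)^2\leq\tau\}\big|\,d\tau\,.
\]
The first interval on the right decreases with $\tau$ and the second increases. For a suitable $h$, one of the two contains the other for almost every $\tau$. Thus the maximum over $h$ depends only on the lengths of the intervals $\{g>\tau\}$. By continuity in the remaining directions, $K$ has the same inner section function as its Steiner symmetral in the direction $e_1$. The latter is symmetric about the origin, hence determined by $m_K$, and its volume is $|K|$.

This also provides a check on \eqref{eq:V4}. For the zonal harmonic $t=8\theta_1^3-4\theta_1$ one has $N_0=N_2=1$ and $T=4$, so that $V_4=0$.
\end{remark}

\section{Maximal sections and volume}

We can now prove the two theorems stated in the introduction.

\begin{proof}[\bf Proof of Theorem~\ref{thm1}]
Let $t$ be one of the two harmonics in Proposition~\ref{prop:examples}. By \eqref{eq:mult4}, the Funk transform $R_0$ is a bijection of the space of even $C^\infty$ functions on $\Sp^3$. It has a continuous inverse and preserves the mean. Since $m_{K_\eps}$ is even, we may define
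\[
v_\eps:=R_0^{-1}\Big(\frac{m_{K_\eps}}{\kappa_3}-1\Big)\,.
\]
By \eqref{eq:mexp}, $v_\eps=O(\eps^4)$ in every $C^k$ and $\av{v_\eps}=O(\eps^6)$. For $|\eps|$ small, $(1+v_\eps)^{1/3}$ is thus the radial function of a smooth convex body $L_\eps$, symmetric about the origin. By Brunn's theorem its maximal sections are central, so
\[
m_{L_\eps}=\kappa_3R_0(1+v_\eps)=m_{K_\eps}\,.
\]
On the other hand,
\[
\frac{|L_\eps|}{\kappa_4}=\av{(1+v_\eps)^{4/3}}=1+\frac43\av{v_\eps}+O(\eps^8)=1+O(\eps^6)\,.
\]
Hence $|K_\eps|-|L_\eps|=\kappa_4V_4\eps^4+O(\eps^6)$. Both bodies converge smoothly to $B$ as $\eps\to0$, and by Proposition~\ref{prop:examples} the coefficient $V_4$ can have either sign.
\end{proof}

For Theorem~\ref{thm2} we need a substitute for Lemma~\ref{lem:smooth} which does not involve derivatives of $t$. Its proof is given in the Appendix. From now on $C$ denotes constants that depend only on $n$.

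\begin{lemma}\label{lem:rough}
Let $n\geq5$ and let $t$ be a Borel function on $\Sp^{n-1}$ with $|t|\leq\eta\leq\frac14$ and $\Pi_1t=0$. Then $f(\cdot,\eps)$ exists and belongs to $L^2$ for all $\eps\in[0,2]$. It has a jointly measurable version such that
\begin{itemize}
\item[(i)] $\|f(\cdot,1)-1\|\leq\big(\frac3{n-1}+C\eta^{1/4}\big)\|t\|$;
\item[(ii)] $|f(\omega,\eps)-f(\omega,1)|\leq W(\omega)\,|\eps-1|^{1/6}$ for a.e.\ $\omega$ and all $\eps\in[\frac12,2]$, where $\|W\|\leq C\|t\|$.
\end{itemize}
\end{lemma}

\begin{proof}[\bf Proof of Theorem~\ref{thm2}]
By Jensen's inequality, \eqref{eq:busemann} implies
\begin{equation}\label{eq:weak}
\frac{\av{m_K}}{\kappa_{n-1}}\leq\Big(\frac{|K|}{\kappa_n}\Big)^{\frac{n-1}n}.
\end{equation}
We first show that \eqref{eq:weak} fails arbitrarily close to $B$ when $n\le4$.

\medskip\noindent{\bf The case $n=3$.}
Let $t\neq0$ be a harmonic of degree three, so that $f_1=-\frac32t$ by \eqref{eq:multipliers}. Let $K$ have radial function $1+\eps f_1$, with $|\eps|$ small. Lemmas~\ref{lem:smooth} and~\ref{lem:mean} give
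\[
\frac{\av{m_K}}{\kappa_2}\geq1+\eps^2\big(3\|f_1\|^2-\|t\|^2\big)+O(\eps^3)\,,\qquad\Big(\frac{|K|}{\kappa_3}\Big)^{2/3}=1+2\eps^2\|f_1\|^2+O(\eps^3)\,.
\]
Since $\|f_1\|>\|t\|$, inequality \eqref{eq:weak} fails for small $\eps\ne0$.

\medskip\noindent{\bf The case $n=4$.}
By Theorem~\ref{thm:expansion} and Proposition~\ref{prop:examples}, the bodies $K_\eps$ associated with $t=\theta_1\theta_2\theta_3$ violate \eqref{eq:weak} for small $\eps\neq0$.

\medskip\noindent{\bf The case $n\geq5$.}
Let $K$ be close to $B$. By affine invariance, after applying an affine map close to the identity we may assume that $|K|=\kappa_n$ and that the covariance matrix of $K$ is a multiple of the identity.

Let $t(\theta)$ be the largest maximum point of $A_K(\theta,\cdot)$. If $B_{1-\delta}\subset K\subset B_{1+\delta}$, comparison with the sections of these two balls gives $t^2\leq4\delta$. The function $A_K$ is continuous on $\Sp^{n-1}\times[-\frac12,\frac12]$, so $t$ is upper semicontinuous. Translating $K$ by a vector $b$ adds $b\cdot\theta$ to $t$. Therefore, after a small translation, we may also assume that $\Pi_1t=0$. Let $r=1+u$ be the radial function of $K$. Then
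\[
|t|\leq\eta\,,\qquad|u|\leq\eta\,,
\]
where $\eta>0$ is as small as we wish if the initial neighborhood is small. We set
\[
w:=\frac{m_K}{\kappa_{n-1}}-1\,,\qquad E:=\|t\|^2+\|u\|^2\,,
\]
and we estimate separately the mean and the norm of $w$.

Formula \eqref{eq:mean}, with $\eps=1$, can be written as
\[
\av{w}=\av{(1-t^2)^{\frac{n-1}2}-1}+\av{r^{n-1}-1}+(n-1)\Av{\int_1^r\Big(f\Big(\cdot,\frac1\varrho\Big)-1\Big)\varrho^{n-2}\,d\varrho}\,.
\]
The first term is at most $-\frac{n-1}2\|t\|^2+C\eta E$. Since $\av{r^n}=1$, the second one equals
\[
\Av{r^{n-1}-1-\frac{n-1}n(r^n-1)}\leq-\frac{n-1}2\|u\|^2+C\eta E\,.
\]
By Lemma~\ref{lem:rough} and the inequality $\frac3{n-1}\le\frac34$, the third one is at most
\[
(n-1)(1+C\eta)\|u\|\big(\|f(\cdot,1)-1\|+C\eta^{1/6}\|W\|\big)\leq\frac34(n-1)\|u\|\|t\|+C\eta^{1/6}E\,.
\]
Hence
\begin{equation}\label{eq:wmean}
\av{w}\leq-\frac{n-1}2\Big(\|t\|^2-\frac32\|t\|\|u\|+\|u\|^2\Big)+C\eta^{1/6}E\,.
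\end{equation}

To bound $\|w\|$ we compare maximal and central sections. For fixed $\theta$, the function $g(s)=(A_K(\theta,s)/\kappa_{n-1})^{1/(n-1)}$ is concave on $[-\frac12,\frac12]$, where it differs from $\sqrt{1-s^2}$ by at most $C\eta$. If $t=t(\theta)>0$, it follows that
\[
\frac{g(t)-g(0)}t\leq\frac{g(0)-g(-\sqrt\eta)}{\sqrt\eta}\leq C\sqrt\eta\,,
\]
and the case $t<0$ is similar. Thus $0\leq m_K-A_K(\cdot,0)\leq C\sqrt\eta\,|t|$. Since $A_K(\cdot,0)=\kappa_{n-1}R_0(r^{n-1})$ and $R_0$ is a contraction of $L^2$, we obtain
\[
\|w\|\leq(n-1)\|R_0u\|+C\sqrt{\eta E}\,.
\]

The low modes of $u$ are negligible. Indeed $\av{r^n}=1$ gives $|\av{u}|\leq C\|u\|^2$. The centroid $z=\frac n{n+1}\av{r^{n+1}\omega}$ of $K$ satisfies $|z|\leq C\|u\|$. Since the covariance matrix is scalar, for every harmonic quadratic form $Y$ we have
\[
\frac n{n+2}\av{r^{n+2}Y}=\frac1{|K|}\int_KY\,dx=Y(z)\,,
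\]
and so $\|\Pi_2u\|\leq C\|u\|^2$. For all the other degrees, \eqref{eq:multipliers} gives $(n-1)|\mu_l(0)|\leq\frac3{n+1}\leq\frac12$. We conclude that
\begin{equation}\label{eq:wnorm}
\|w\|^2\leq\frac14\|u\|^2+C\sqrt\eta\,E\,.
\end{equation}

Finally, $|w|\leq C\eta$, so Taylor's formula together with \eqref{eq:wmean} and \eqref{eq:wnorm} yields
\[
\begin{split}
\av{(1+w)^n}&\leq1+n\av{w}+\frac{n(n-1)}2(1+C\eta)\|w\|^2\\
&\leq1-\frac{n(n-1)}2\Big(\|t\|^2-\frac32\|t\|\|u\|+\frac34\|u\|^2\Big)+C\eta^{1/6}E\,.
\end{split}
\]
The quadratic form in parentheses is positive definite. For $\eta$ small we thus have $\av{(1+w)^n}\leq1-cE$ with $c=c(n)>0$, which proves \eqref{eq:busemann}. Equality forces $u=0$, so the original body is an ellipsoid.
\end{proof}

\section{Appendix}

\begin{proof}[\bf Proof of Lemma~\ref{lem:rough}]
The assumption $\Pi_1t=0$ is used only at the end of Step 2.

\medskip\noindent\emph{Step 1: a formula for scalar products.}
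Let $\theta,\theta'\in\Sp^{n-1}$ form an angle $\gamma\in(0,\pi)$, and let $e,e'$ be the dual basis in the plane that they span. Then $|e|=|e'|=1/\sin\gamma$. The projection of $\sigma$ onto this plane has density $\frac{n-2}{2\pi}\Phi$, where
\[
\Phi(y)=(1-|y|^2)_+^{p}\,,\qquad p=\frac{n-4}2\geq\frac12\,.
\]
Hence, if $\omega$ has distribution $\sigma$, the pair $(\omega\cdot\theta,\omega\cdot\theta')$ has at $(s,s')$ the density $\frac{n-2}{2\pi\sin\gamma}\Phi(se+s'e')$. This is continuous in $(s,s')$ and at most $C/\sin\gamma$. Note also that, since $n\geq5$,
\begin{equation}\label{eq:integrable}
\int(\sin\gamma)^{-7/2}\,d\sigma(\theta')=c_n\int_0^\pi(\sin\gamma)^{n-\frac{11}2}\,d\gamma<\infty\,.
\end{equation}

Let $\varphi_k$ be a sequence of standard mollifiers on $\R$, and set
\[
f^k(\omega,\eps)=\frac1{c_n}\int\varphi_k(\omega\cdot\theta-\eps t(\theta))\,d\sigma(\theta)\,.
\]
Write $t=t(\theta)$, $t'=t(\theta')$ and $\beta_n=\frac{n-2}{2\pi c_n^2}$. By Fubini's theorem and dominated convergence, as $k,k'\to\infty$,
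\begin{equation}\label{eq:product}
\av{f^k(\cdot,\eps)f^{k'}(\cdot,\eps')}\longrightarrow\beta_n\iint\Phi(\eps te+\eps't'e')\,\frac{d\sigma(\theta)\,d\sigma(\theta')}{\sin\gamma}\,.
\end{equation}
In particular $f^k(\cdot,\eps)$ is a Cauchy sequence in $L^2$. By \eqref{eq:slicing}, its limit $f(\cdot,\eps)$ satisfies \eqref{def:f}. The right-hand side of \eqref{eq:product} equals $\av{f(\cdot,\eps)f(\cdot,\eps')}$, so the map $\eps\mapsto f(\cdot,\eps)$ is continuous in $L^2$. It therefore has a jointly measurable version.

\medskip\noindent\emph{Step 2: proof of} (i).
Since $f(\cdot,0)=1$, we have
\[
\|f(\cdot,1)-1\|^2=\beta_n\iint\big[\Phi(te+t'e')-\Phi(te)-\Phi(t'e')+\Phi(0)\big]\frac{d\sigma\,d\sigma}{\sin\gamma}\,.
\]
Set $M=(|t|+|t'|)/\sin\gamma$. For every $y$,
\[
\big|\Phi(y)-1+p|y|^2\big|\leq C\min\{|y|^2,|y|^4\}\leq C|y|^{5/2}\,.
\]
So the expression in brackets differs from $-2p\,tt'\,e\cdot e'$ by at most $CM^{5/2}$. By \eqref{eq:integrable} we obtain
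\begin{equation}\label{eq:Q}
\big|\|f(\cdot,1)-1\|^2-Q(t)\big|\leq C\eta^{1/2}\|t\|^2\,,\qquad Q(t):=-2p\beta_n\iint tt'\,\frac{e\cdot e'}{\sin\gamma}\,d\sigma\,d\sigma\,.
\end{equation}
The kernel of $Q$ is bounded by $C(\sin\gamma)^{-3}$, so $Q$ is a continuous quadratic form on $L^2$.

To identify $Q$, let $t$ be smooth, apply \eqref{eq:Q} to $\eps t$ and let $\eps\to0$. Lemma~\ref{lem:smooth} gives
\[
Q(t)=\|R_0^{(1)}t\|^2=\sum_{l\text{ odd}}\mu_l'(0)^2\,\|\Pi_lt\|^2\,.
\]
By \eqref{eq:multipliers} we have $|\mu_l'(0)|\leq\frac3{n-1}$ for $l\geq3$. Hence the formula for $Q$ as a series extends by density to every $t\in L^2$. If $\Pi_1t=0$, it yields $Q(t)\le\big(\frac3{n-1}\big)^2\|t\|^2$, and (i) follows from \eqref{eq:Q}.

\medskip\noindent\emph{Step 3: proof of} (ii).
Let $0<h<\frac32$ and $\eps\in I_h:=[\frac12,2-h]$. Set $v=te+t'e'$, $a=hte$ and $a'=ht'e'$. Then
\begin{equation}\label{eq:increment}
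\|f(\cdot,\eps+h)-f(\cdot,\eps)\|^2=\beta_n\iint D(\eps)\,\frac{d\sigma\,d\sigma}{\sin\gamma}\,,
\end{equation}
where
\[
D(\eps)=\Phi(\eps v+a+a')-\Phi(\eps v+a)-\Phi(\eps v+a')+\Phi(\eps v)\,.
\]
We claim that
\begin{equation}\label{eq:claim}
\int_{I_h}|D(\eps)|\,d\eps\leq Ch^{3/2}M^2\,.
\end{equation}

Put $\ell=|a|+|a'|=hM$. If $M\leq\frac14$, the four points in $D$ lie in the disc of radius $\frac12$, where $\Phi$ is smooth. Then $|D|\leq C\ell^2$, which gives \eqref{eq:claim}.

If $M>\frac14$, it is enough to bound the integral by $C\ell^{3/2}$. As $|D|\leq2$, we may assume that $\ell\leq\frac14$. The function $\Phi$ is H\"older continuous with exponent $\frac12$, and $|\nabla^2\Phi(y)|\leq C\big||y|-1\big|^{-3/2}$ for $|y|\neq1$. Hence, setting $d=\big|\eps|v|-1\big|$,
\[
|D(\eps)|\leq C\ell^{1/2}\quad\text{if }d<2\ell\,,\qquad|D(\eps)|\leq C\ell^2d^{-3/2}\quad\text{if }d\geq2\ell\,.
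\]
When $|v|\leq\frac14$ we have $d\geq\frac12$, and so $|D|\leq C\ell^2$. When $|v|>\frac14$ we take $\eps|v|-1$ as the variable of integration and find
\[
\int_{I_h}|D(\eps)|\,d\eps\leq C\ell^{3/2}+C\ell^2\int_{2\ell}^\infty\tau^{-3/2}\,d\tau\leq C\ell^{3/2}\,.
\]
This proves the claim.

By \eqref{eq:increment}, \eqref{eq:claim} and \eqref{eq:integrable},
\[
\int_{I_h}\|f(\cdot,\eps+h)-f(\cdot,\eps)\|^2\,d\eps\leq Ch^{3/2}\|t\|^2\,.
\]
Since $h^{3/2-7/3}$ is integrable at $0$, the function
\[
W_0(\omega):=\bigg(\int_{1/2}^2\int_{1/2}^2\frac{|f(\omega,\eps)-f(\omega,\eps')|^2}{|\eps-\eps'|^{7/3}}\,d\eps\,d\eps'\bigg)^{1/2}
\]
satisfies $\|W_0\|\leq C\|t\|$. Now $W_0(\omega)$ is the Gagliardo seminorm of $f(\omega,\cdot)$ in $H^{2/3}(\frac12,2)$, and this space embeds continuously in $C^{0,1/6}([\frac12,2])$, see \cite[Theorem 8.2]{DPV}. We apply the embedding to $f(\omega,\cdot)$ minus its mean. For a.e.\ $\omega$ we obtain a continuous representative with H\"older seminorm at most $W(\omega):=CW_0(\omega)$. This representative agrees with $f(\cdot,\eps)$ in $L^2$ for a.e.\ $\eps$. Both depend continuously on $\eps$ as elements of $L^2$, so they agree for every $\eps\in[\frac12,2]$. This proves (ii).
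\end{proof}

\end{document}
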